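\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fP}{{\mathfrak P}_X}
\newcommand{\oA}{{\boldsymbol{A}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\LX}{L^\infty (X,\mu )}
\newcommand{\upind}{{\overline{\rm I}}}
\newcommand{\lwind}{{\underline{\rm I}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rcp}{rcp}
\DeclareMathOperator{\hcpa}{hcpa}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Local characterizations of the Pinsker algebra]{A short proof of the local characterizations of the Pinsker algebra}
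\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerr and Li characterized the Pinsker von Neumann algebra of an action of an amenable group by means of combinatorial independence, $\ell_1$ geometry, and completely positive approximation entropy. We prove their theorem from a counting argument, a moment estimate, and a F{\o}lner averaging construction. The construction replaces the Jewett--Krieger theorem and the variational principle, and it removes the ergodicity and countability hypotheses from the one condition that carried them. It also shows, without orbit equivalence, that the nondiagonal measure IE-tuples are the measure entropy tuples.
\end{abstract}

\maketitle

\section{Introduction}

Entropy is computed from the probabilities of orbit patterns, yet its positivity can be detected by asking only which patterns occur. For topological systems this principle was developed by Glasner and Weiss \cite{GW}, Huang and Ye \cite{HY}, and Kerr and Li \cite{Ind}; see \cite{GL} for a survey. For a measure-preserving system one must also ask that the patterns survive the removal of a set of small measure. The main theorem of Kerr and Li in \cite[Theorem~3.7]{KL} makes this precise one function at a time. For an action of an amenable group, it says that each of the following holds exactly when the bounded function $f$ lies outside the Pinsker algebra:
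\begin{enumerate}
\item[(i)] $f$ separates a measure IE-pair,
\item[(ii)] every small $L^2$ perturbation of the orbit of $f$ over a F{\o}lner set has a subfamily of proportional size which is equivalent to the $\ell_1$ basis,
\item[(iii)] $f$ has positive c.p.\ (completely positive) approximation entropy in the sense of Voiculescu \cite{Voi},
\item[(iv)] every function near $f$ in $L^2$ has positive $\ell_1$-isomorphism density.
\end{enumerate}
The theorem has eleven conditions in all. Our purpose is to give a short, self-contained proof of their equivalence (Theorem~\ref{T-main}).

The proof in \cite{KL} uses the Karpovsky--Milman lemma \cite{KM}, two combinatorial lemmas from \cite{Ind}, a lemma of Glasner and Weiss \cite{GW}, and rank estimates from \cite{EID,DEBS}. Further counting is needed there to let the removed set vary with the group element. Condition (iv) is the deepest part. It is obtained for ergodic actions, with the group countable or the space metrizable, by combining the Jewett--Krieger theorem for amenable groups (see \cite{FUG,Weiss}), the variational principle \cite{JMO}, and the topological theory of \cite{DEBS}.

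The present proof has three ingredients, each established below.

The first is a covering lemma: if there is no large independence set, then the space splits into few pieces, none of which sees all the alternatives at any coordinate. This is Lemma~3.3 of \cite{Ind}. The argument we give for it is that of Alon, Hanneke, Holzman, and Moran \cite[Theorem~12]{AHHM} for pairs and of Gao, Ma, Rong, and Tran \cite{GMRT} for tuples, recast as an induction. The device of counting all independence sets goes back to Pajor \cite{Pajor}. We apply the lemma to sets from which the exceptional points have already been deleted, and take a join of the resulting partitions, much as Blanchard joins covers to locate entropy pairs \cite{Bla}. A single entropy estimate then handles both the perturbations and the localization.

The second is the standard moment bound for sums of matrices with random signs (cf.\ \cite{TJ}). It shows that zero entropy leaves no room for large $\ell_1$ families. Estimates of this kind were brought to approximation entropy in \cite{EID}, and McGoff and Nobel \cite{MN} related averages over random coefficients to zero topological entropy.

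The third, which appears to be new, is an averaging construction. Suppose that the orbit of $f$ over a F{\o}lner set $K$ is simple on a large set $W$. Multiplying $f$ by the average of the indicators of the sets $tW$ for $t\in K$ gives a nearby function whose orbit is simple on the whole space. Iterating this gives a nearby function of zero $\ell_1$-isomorphism density. No towers or topological models are involved, and so (iv) is obtained with no assumption of ergodicity, countability, or metrizability.

Averaging also gives a direct proof that the nondiagonal measure IE-tuples are the measure entropy tuples \cite[Theorem~2.27]{KL}. In \cite{KL}, as in the related work \cite{HYZ}, this depends on a reduction to $\Zb$-actions through the orbit equivalence results of \cite{CFW,RW}. We do not discuss the sequence entropy results of \cite{KL}.

Section~\ref{S-positive} derives independence from positive entropy. Section~\ref{S-zero} treats zero entropy and contains the averaging construction. The main theorem is stated and proved in Section~\ref{S-main}, and Section~\ref{S-tuples} deals with entropy tuples.

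We close the introduction with notation. Throughout, $G$ is an infinite discrete amenable group acting by homeomorphisms on a compact Hausdorff space $X$, and $\mu$ is an invariant regular Borel probability measure. On $\LX$ we write $\|\cdot\|$ for the essential supremum norm and $\|\cdot\|_\mu$ for the $L^2$ norm. Elements of $\LX$ are represented by bounded Borel functions. We put
\[ \alpha_s (f)(x)=f(s^{-1}x), \qquad f^s(x)=f(sx), \]
so that $f^s=\alpha_{s^{-1}}(f)$ and $(f^s)^t=f^{st}$.

A statement holds for all \emph{sufficiently invariant} $F$ if there are a finite $K\subseteq G$ and a $\delta>0$ such that it holds for every nonempty finite $F\subseteq G$ with $|\{s\in F: Ks\subseteq F\}|\ge(1-\delta)|F|$. Limits over $F$, and F{\o}lner nets, are understood in this sense. In the limit we have $|F|\to\infty$, $|tF\triangle F|/|F|\to0$ for each $t\in G$, and $|KF|/|F|\to1$ for each nonempty finite $K$.

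For a finite Borel partition $\cP$ we write $H(\cP)$ for its Shannon entropy, $\cP^F=\bigvee_{s\in F}s^{-1}\cP$, and $h_\mu(\cP)=\lim_F H(\cP^F)/|F|$. Set $H_2(t)=-t\ln t-(1-t)\ln(1-t)$. A Borel set $A$ is a \emph{Pinsker set} if $h_\mu(\{A,A^{\rm c}\})=0$. Such sets form an invariant $\sigma$-algebra containing the null sets, and a finite partition has zero entropy exactly when its atoms are Pinsker sets. The functions measurable for this $\sigma$-algebra form the \emph{Pinsker von Neumann algebra} $\fP\subseteq\LX$. These basic facts (see \cite{book}) are all that we take from entropy theory.

Given tuples of sets $(A_{s,1},\dots,A_{s,k})$ indexed by $s\in F$, we call $I\subseteq F$ an \emph{independence set relative to} $Z\subseteq X$ if
\[ Z\cap\bigcap_{s\in I}A_{s,\sigma(s)}\neq\emptyset\qquad\text{for every }\sigma:I\to\{1,\dots,k\}. \]
Thus $I=\emptyset$ qualifies exactly when $Z\ne\emptyset$. We omit mention of $Z$ when $Z=X$. For a tuple $\oA=(A_1,\dots,A_k)$ and $0<\delta<1$, let $\varphi_{\oA,\delta}(F)$ be the largest $m$ such that, relative to every Borel set $D$ with $\mu(D)\ge1-\delta$, the tuples $(s^{-1}A_1,\dots,s^{-1}A_k)$ for $s\in F$ have an independence set of size $m$. The upper and lower \emph{$\mu$-independence densities} of $\oA$ are
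\[ \upind_\mu(\oA)=\sup_\delta\limsup_F\frac{\varphi_{\oA,\delta}(F)}{|F|},\qquad
\lwind_\mu(\oA)=\sup_\delta\liminf_F\frac{\varphi_{\oA,\delta}(F)}{|F|}. \]
A point of $X^k$ is a \emph{$\mu$-IE-tuple} if $\upind_\mu(U_1,\dots,U_k)>0$ for each of its product neighbourhoods $U_1\times\dots\times U_k$.

Finally, for a finite family in $\LX$ and $\lambda>0$, let $L_\lambda(g_s:s\in F)$ be the largest size of a set $I\subseteq F$ such that
\[ \sum_{s\in I}|c_s|\le\lambda\Big\|\sum_{s\in I}c_sg_s\Big\|\qquad\text{for all }c\in\Cb^I . \]

\section{Positive entropy and independence}\label{S-positive}

We begin with the covering lemma, in which the group plays no part.

\begin{lemma}\label{L-cover}
For all $k\ge2$ and $\eps>0$ there is a $d>0$ with the following property. Let $F$ be a nonempty finite set, and for each $s\in F$ let $A_{s,1},\dots,A_{s,k}$ be pairwise disjoint Borel subsets of $X$. If there is no independence set of size at least $d|F|$, then $X$ has a Borel partition with at most $e^{\eps|F|}$ atoms such that, for every $s\in F$, each atom misses one of the sets $A_{s,j}$.
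\end{lemma}

\begin{proof}
Let $E\subseteq F$ and let $Z\subseteq X$ be Borel. Write $w(E,Z)$ for the number of independence sets $I\subseteq E$ relative to $Z$. Write $N(E,Z)$ for the least number of atoms in a Borel partition of $Z$ that has the required property for every $s\in E$. Choose an integer $q\ge1$ with $\theta:=(1-1/k)^q\le\eps/2$. We show by induction on $|E|$ that
\begin{equation}\label{E-induction}
N(E,Z)\le(1+\theta)^{|E|}\,w(E,Z)^q .
\end{equation}
For $E=\emptyset$ both sides equal $1$ if $Z\neq\emptyset$, and $0$ otherwise. Now let $E=E'\sqcup\{s\}$. Then
\[ \sum_{j=1}^k w(E',Z\cap A_{s,j})\le(k-1)\,w(E,Z), \]
because a set $I$ counted on the left is an independence set relative to $Z$, and if it is counted $k$ times then so is $I\cup\{s\}$. Hence some $j$ satisfies $w(E',Z\cap A_{s,j})^q\le\theta\,w(E,Z)^q$. Each of $Z\setminus A_{s,j}$ and $Z\cap A_{s,j}$ misses one of $A_{s,1},\dots,A_{s,k}$, and so
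\begin{align*}
N(E,Z)&\le N(E',Z\setminus A_{s,j})+N(E',Z\cap A_{s,j})\\
&\le(1+\theta)^{|E'|}(1+\theta)\,w(E,Z)^q .
\end{align*}
This proves \eqref{E-induction}. Choose $0<d<1/2$ with $qH_2(d)\le\eps/2$. The hypothesis gives $w(F,X)\le\sum_{i\le d|F|}\binom{|F|}{i}\le e^{H_2(d)|F|}$, whence $N(F,X)\le e^{\eps|F|}$.
\end{proof}

\begin{proposition}\label{P-indep}
Let $f$ be a bounded Borel function with $f\notin\fP$. Then there are disjoint compact sets $C,C'\subseteq\Cb$ and a $\delta>0$ for which the following holds. Suppose that
\[ f^{-1}(C)\times f^{-1}(C')\subseteq\bigcup_{i=1}^m A_i\times B_i , \]
where $A_i$ and $B_i$ are disjoint Borel sets for each $i$. Then there is a $d>0$ such that, for all sufficiently invariant $F$ and all Borel sets $D_s$ with $\mu(D_s)\ge1-\delta$, there is an $i$ for which the pairs
\begin{equation}\label{E-pairs}
(D_s\cap s^{-1}A_i,\ D_s\cap s^{-1}B_i),\qquad s\in F,
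\end{equation}
have an independence set of size at least $d|F|$.
\end{proposition}

\begin{proof}
There is a compact $C$ such that $A=f^{-1}(C)$ is not a Pinsker set. Put $\cP=\{A,A^{\rm c}\}$ and $h=h_\mu(\cP)>0$, and choose $0<\delta<1/4$ with $H_2(2\delta)\le h/3$. Since $\Cb\setminus C$ is $\sigma$-compact, it contains a compact set $C'$ such that $B=f^{-1}(C')$ satisfies $\mu(A\cup B)\ge1-\delta$.

Given the sets $A_i$ and $B_i$, take $d$ from Lemma~\ref{L-cover} with $k=2$ and $\eps=h/(3m)$. Suppose that the conclusion fails for some $F$ and some sets $D_s$. Apply the lemma to the pairs \eqref{E-pairs} for each $i$, and let $\cR$ be the join of the $m$ partitions obtained. Then $\ln|\cR|\le h|F|/3$.

No atom of $\cR$ meets both $D_s\cap s^{-1}A$ and $D_s\cap s^{-1}B$. Indeed, if it contained a point $x$ of the first set and a point $y$ of the second, then $(sx,sy)$ would lie in some $A_i\times B_i$, and the atom would meet both sets in \eqref{E-pairs}. Let $Q_s$ be the union of the atoms meeting $D_s\cap s^{-1}A$. Then $Q_s$ agrees with $s^{-1}A$ on $D_s\cap s^{-1}(A\cup B)$, so that $E_s=Q_s\triangle s^{-1}A$ has measure at most $2\delta$. The join of $\cR$ with the partitions $\{E_s,E_s^{\rm c}\}$ refines $\cP^F$. Therefore
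\[ H(\cP^F)\le\ln|\cR|+|F|H_2(2\delta)\le\tfrac23h|F| , \]
which is impossible when $F$ is sufficiently invariant.
\end{proof}

To pass from independence to $\ell_1$ we use the argument of Rosenthal and Dor \cite{ell1,Dor}.

\begin{proposition}\label{P-l1}
Let $f\in\LX\setminus\fP$. Then there are $d,\delta,\lambda>0$ such that, for all sufficiently invariant $F$, we have $L_\lambda(g_s:s\in F)\ge d|F|$ whenever the functions $g_s\in\LX$ satisfy $\|g_s-f^s\|_\mu<\delta$ for all $s\in F$.
\end{proposition}

\begin{proof}
Let $C$, $C'$, and $\delta_0$ be given by Proposition~\ref{P-indep}, and put $\rho=\dist(C,C')/10$. Cover each of $C$ and $C'$ by finitely many discs of radius $\rho$ with centres in that set. Let $(A_i,B_i)$ run through the pairs consisting of the preimages under $f$ of one disc from each cover, and take the corresponding $d$. Put $\delta=\rho\sqrt{\delta_0}$.

Let $F$ and $g_s$ be as in the statement. There is a conull Borel set $X_0$ on which $|\sum_{s\in F}c_sg_s(x)|\le\|\sum_{s\in F}c_sg_s\|$ for all $c\in\Cb^F$, since it suffices to consider a countable dense set of $c$. The sets $D_s=\{x\in X_0:|g_s(x)-f(sx)|\le\rho\}$ have measure at least $1-\delta_0$. For some $i$ we thus obtain an independence set $I$ for \eqref{E-pairs} with $|I|\ge d|F|$. Let $z\in C$ and $z'\in C'$ be the centres of the two discs involved.

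Given $c\in\Cb^I$, use either the real or the imaginary parts to choose signs $\sigma_s=\pm1$ with $|\sum\sigma_sc_s|\ge\frac12\sum|c_s|$. By independence there is an $x\in X_0$ such that, for $s\in I$, the value $g_s(x)$ is within $2\rho$ of $z$ if $\sigma_s=1$ and within $2\rho$ of $z'$ if $\sigma_s=-1$. There is also a $y\in X_0$ with the opposite pattern. Then $g_s(x)-g_s(y)$ is within $4\rho$ of $\sigma_s(z-z')$, and so
\[ 2\Big\|\sum_{s\in I}c_sg_s\Big\|\ge|z-z'|\,\Big|\sum_{s\in I}\sigma_sc_s\Big|-4\rho\sum_{s\in I}|c_s|\ge\rho\sum_{s\in I}|c_s| . \]
We may therefore take $\lambda=2/\rho$.
\end{proof}

\section{Zero entropy and Rademacher averages}\label{S-zero}

For a finite family in a normed space put
\[ R(g_s:s\in F)=\Eb\,\Big\|\sum_{s\in F}\xi_sg_s\Big\| , \]
where the $\xi_s$ are independent uniformly distributed signs. This is a seminorm on families and is at most $\sum\|g_s\|$. It does not increase when a linear contraction is applied, nor, by Jensen's inequality, when we pass to a subfamily. The last property gives
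\begin{equation}\label{E-LR}
L_\lambda(g_s:s\in F)\le\lambda R(g_s:s\in F).
\end{equation}

The \emph{rank} of a finite-dimensional $C^*$-algebra $\bigoplus_iM_{n_i}(\Cb)$ is $\sum_in_i$.

\begin{lemma}\label{L-moment}
If $b_1,\dots,b_n$ lie in the unit ball of a finite-dimensional $C^*$-algebra of rank $N$, then $R(b_1,\dots,b_n)\le2\sqrt{n(1+\ln N)}$.
\end{lemma}

\begin{proof}
Regard the $b_i$ as $N\times N$ matrices. Put $S=\sum\xi_ib_i$ and $p=\lfloor1+\ln N\rfloor$, and expand $\Eb\Tr((S^*S)^p)$ as a sum over words of length $2p$ in the indices. A word contributes only if its positions can be matched in pairs carrying equal indices, and it then contributes at most $N$ in modulus. There are at most $1\cdot3\cdots(2p-1)\,n^p\le(pn)^p$ such words. Hence
\[ (\Eb\|S\|)^{2p}\le\Eb\Tr((S^*S)^p)\le N(pn)^p , \]
and $N^{1/(2p)}\le\sqrt e<2$.
\end{proof}

Zero entropy will enter only through the next lemma.

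\begin{lemma}\label{L-typical}
Let $h_\mu(\cP)=0$ and $\eps>0$. For all sufficiently invariant $F$ there is a union $W$ of at most $e^{\eps|F|}$ atoms of $\cP^F$ with $\mu(W)\ge1-\eps$.
\end{lemma}

\begin{proof}
Eventually $H(\cP^F)\le\eps^2|F|$. By Markov's inequality, the atoms $P$ with $-\ln\mu(P)>\eps|F|$ then have total measure at most $\eps$. Let $W$ be the union of the others.
\end{proof}

Let $\oA=(A_1,\dots,A_k)$ with $k\ge2$. A finite Borel partition is \emph{$\oA$-admissible} if each of its atoms misses some $A_j$.

\begin{lemma}\label{L-zero}
\textup{(a)} If some $\oA$-admissible partition has zero entropy, then $\upind_\mu(\oA)=0$.

\textup{(b)} Let $f\in\fP$ and $\eta>0$. For all sufficiently invariant $F$ there is a projection $p\in\fP$ with $\mu(p)\ge1-\eta$ and $R(pf^s:s\in F)\le\eta|F|$.
\end{lemma}

\begin{proof}
(a) Let $\cP$ be the partition, let $0<\eps\le\delta<1$, and take $W$ from Lemma~\ref{L-typical}. For $I\subseteq F$, an atom of $\cP^F$ meets $\bigcap_{s\in I}s^{-1}A_{\sigma(s)}$ for at most $(k-1)^{|I|}$ maps $\sigma$. So an independence set $I$ relative to $W$ satisfies $k^{|I|}\le e^{\eps|F|}(k-1)^{|I|}$. As $\eps$ is arbitrary, $\varphi_{\oA,\delta}(F)/|F|\to0$.

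(b) We may assume that $|f|\le1$. Let $0<\eps<1$, and let $\cP$ be a finite partition into Pinsker sets on each of which $f$ varies by at most $\eps$. Take $W$ from Lemma~\ref{L-typical} and put $p=\one_W$. The indicators of the atoms in $W$ span a $C^*$-algebra of rank at most $e^{\eps|F|}$, and each $pf^s$ with $s\in F$ is within $\eps$ of its unit ball. By Lemma~\ref{L-moment}, once $|F|\ge1/\eps$ we have
\[ R(pf^s:s\in F)\le\eps|F|+2\sqrt{|F|(1+\eps|F|)}\le4\sqrt\eps\,|F| . \]
It remains to choose $\eps$ with $4\sqrt\eps\le\eta$.
\end{proof}

We come to the averaging construction. Define a seminorm on $\LX$ by
\[ r(g)=\limsup_F\frac1{|F|}R(g^s:s\in F). \]
The following lemma bounds $r$ by a quantity attached to one finite set. It rests on the covering of $F$ by right translates of $K$ that is familiar from Shearer-type inequalities for entropy (cf.\ \cite{JMO}).

\begin{lemma}\label{L-average}
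Let $K\subseteq G$ be nonempty and finite, let $u_t\in\LX$ for $t\in K$, and put $u=\frac1{|K|}\sum_{t\in K}\alpha_t(u_t)$. Then
\[ r(u)\le\frac1{|K|}R(u_t:t\in K). \]
\end{lemma}

\begin{proof}
We have $\alpha_t(u_t)^s=(u_t)^{t^{-1}s}$. Grouping terms according to $v=t^{-1}s$ gives
\[ \sum_{s\in F}\xi_su^s=\frac1{|K|}\sum_{v\in K^{-1}F}\Big(\sum_{t\in K,\ tv\in F}\xi_{tv}u_t\Big)^{v}. \]
For fixed $v$ the signs $\xi_{tv}$ are independent, so the inner sum has expected norm at most $R(u_t:t\in K)$. Since $|K^{-1}F|/|F|\to1$, the lemma follows.
\end{proof}

\begin{proposition}\label{P-approx}
For every $f\in\fP$ and $\eta>0$ there is a $g\in\fP$ with $\|f-g\|_\mu\le\eta$ and $r(g)=0$.
\end{proposition}

\begin{proof}
We may assume that $\|f\|\le1$. Put $\eta_n=2^{-n}\eta^2$ and $f_0=f$. Suppose that $f_{n-1}\in\fP$ and finite sets $K_1,\dots,K_{n-1}\subseteq G$ have been defined. By Lemma~\ref{L-zero}(b) we can choose a nonempty finite set $K_n$ and a projection $p_n\in\fP$ such that
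\[ \mu(p_n)\ge1-\eta_n,\qquad R(p_nf_{n-1}^t:t\in K_n)\le\eta_n|K_n| , \]
and $|t^{-1}K_n\triangle K_n|\le\eta_n|K_n|$ for all $t\in K_1\cup\dots\cup K_{n-1}$. Set
\[ a_n=\frac1{|K_n|}\sum_{t\in K_n}\alpha_t(p_n),\qquad f_n=f_{n-1}a_n . \]
Then $a_n\in\fP$, $0\le a_n\le1$, and $\mu(1-a_n)\le\eta_n$. The invariance of $K_n$ gives $\|a_n^t-a_n\|\le\eta_n$ for $t\in K_1\cup\dots\cup K_{n-1}$.

Put $b_n=\prod_{m>n}a_m$, the product converging pointwise, and let $g=fb_0$. Then
\[ \|f-g\|_\mu^2\le\mu(1-b_0)\le\sum_{m\ge1}\eta_m=\eta^2 . \]
For each $n\ge1$ we have
\[ g=f_{n-1}b_na_n=\frac1{|K_n|}\sum_{t\in K_n}\alpha_t\big(p_nf_{n-1}^tb_n^t\big), \]
and $\|b_n^t-b_n\|\le\sum_{m>n}\eta_m=\eta_n$ for $t\in K_n$. Multiplication by $b_n$ is a contraction, so Lemma~\ref{L-average} yields
\[ r(g)\le\frac1{|K_n|}R(p_nf_{n-1}^tb_n:t\in K_n)+\eta_n\le2\eta_n . \]
Now let $n\to\infty$.
\end{proof}

\section{Local descriptions of the Pinsker algebra}\label{S-main}

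We recall the remaining notions from \cite{KL}. For $f\in\LX$ the upper \emph{$\mu$-$\ell_1$-isomorphism density} is
\[ \upind_\mu(f)=\sup_{\lambda,\delta>0}\ \limsup_F\ \frac1{|F|}\min_pL_\lambda(pf^s:s\in F), \]
where $p$ ranges over the projections in $\LX$ with $\mu(p)\ge1-\delta$. The lower density $\lwind_\mu(f)$ is defined with $\liminf$ in place of $\limsup$. The \emph{$\ell_1$-isomorphism density} of $f$ is $\sup_\lambda\lim_FL_\lambda(f^s:s\in F)/|F|$. We will not need the existence of this limit, as our proof applies equally to the upper and lower limits.

In \cite{KL} these densities are phrased through $\lambda$-equivalence to the $\ell_1$ basis, which also involves the norms of the vectors. This affects only the value of $\lambda$, since only small $\delta$ matter and for these $\|f\|/2\le\|pf^s\|\le\|f\|$.

Let $M\subseteq\LX$ be an invariant von Neumann subalgebra and $\beta$ the restriction of $\alpha$ to $M$. For a finite set $\Upsilon\subseteq M$, let $\rcp_M(\Upsilon,\delta)$ be the least rank of a finite-dimensional $C^*$-algebra $B$ admitting unital c.p.\ maps $\varphi:M\to B$ and $\psi:B\to M$ with $\mu\circ\psi\circ\varphi=\mu$ and $\|\psi\varphi(g)-g\|_\mu<\delta$ for all $g\in\Upsilon$. The \emph{c.p.\ approximation entropies} are
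\[ \hcpa_\mu(\beta,\Upsilon)=\sup_{\delta>0}\ \limsup_F\ \frac1{|F|}\ln\rcp_M(\{g^s:g\in\Upsilon,\ s\in F\},\delta) \]
and $\hcpa_\mu(\beta)=\sup_\Upsilon\hcpa_\mu(\beta,\Upsilon)$.

Let $\Omega$ be the spectrum of $\LX$, with the induced action and the induced regular measure, again written $\mu$. We use the standard identifications $\LX=C(\Omega)=L^\infty(\Omega,\mu)$ \cite[Section~III.1]{Tak}.

\begin{theorem}\label{T-main}
Let $f\in\LX$ and let $\{F_n\}_{n\in\Lambda}$ be a F{\o}lner net in $G$. The following conditions are equivalent:
\begin{enumerate}
\item $f\notin\fP$,
\item $f$ takes different values at the two points of some $\mu$-IE-pair in $\Omega\times\Omega$,
\item there are $d,\delta,\lambda>0$ such that, for all $n$ beyond some $n_0$, we have $L_\lambda(g_s:s\in F_n)\ge d|F_n|$ whenever the functions $g_s\in\LX$ satisfy $\|g_s-f^s\|_\mu<\delta$ for all $s\in F_n$,
\item there are $d,\delta,\lambda>0$ such that the assertion in \textup{(3)} holds for a cofinal set of $n$,
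\item $\lwind_\mu(f)>0$,
\item $\upind_\mu(f)>0$,
\item $\hcpa_\mu(\alpha,\{f\})>0$,
\item $\hcpa_\mu(\beta)>0$, where $\beta$ is the restriction of $\alpha$ to the von Neumann algebra $M$ generated by the orbit of $f$,
\item for some $\delta>0$, all $g\in\LX$ with $\|g-f\|_\mu<\delta$ have positive $\ell_1$-isomorphism density.
\end{enumerate}
If $f\in C(X)$, they are also equivalent to:
\begin{enumerate}
\item[(10)] there is no topological factor map $\pi:X\to Y$ with $h_{\pi_*\mu}(Y)=0$ and $f\in C(Y)$,
\item[(11)] $f$ takes different values at the two points of some $\mu$-IE-pair in $X\times X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\|f\|\le1$.

(1)$\Rightarrow$(3), (5), (9). Apply Proposition~\ref{P-l1}, which gives (3) at once. For (5) take $g_s=pf^s$, noting that $\|pf^s-f^s\|_\mu\le\mu(1-p)^{1/2}$. For (9) take $g_s=g^s$.

(3)$\Rightarrow$(4) and (5)$\Rightarrow$(6). These are immediate.

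(6)$\Rightarrow$(1). If $f\in\fP$, then Lemma~\ref{L-zero}(b) and \eqref{E-LR} give $\upind_\mu(f)=0$.

(9)$\Rightarrow$(1). If $f\in\fP$, then by Proposition~\ref{P-approx} there are functions $g$ arbitrarily close to $f$ in $L^2$ with $r(g)=0$. By \eqref{E-LR} they have zero $\ell_1$-isomorphism density.

(4)$\Rightarrow$(7). Let $n$ lie in the cofinal set, and let $(\varphi,\psi,B)$ be as in the definition of $\rcp_{\LX}(\{f^s:s\in F_n\},\delta)$. The maps $\varphi$ and $\psi$ are contractions. Applying (4) to $g_s=\psi\varphi(f^s)$, followed by \eqref{E-LR} and Lemma~\ref{L-moment}, we get
\[ d|F_n|\le\lambda R(\varphi(f^s):s\in F_n)\le2\lambda\sqrt{|F_n|(1+\ln\rank B)} . \]
Since $|F_n|\to\infty$, it follows that $\hcpa_\mu(\alpha,\{f\})\ge d^2/(4\lambda^2)$.

(7)$\Rightarrow$(8). Composing $\varphi:M\to B$ with the $\mu$-preserving conditional expectation onto $M$ shows that $\rcp_{\LX}\le\rcp_M$ on finite subsets of $M$.

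(8)$\Rightarrow$(1). Suppose that $f\in\fP$, so that $M\subseteq\fP$. Fix a finite $\Upsilon\subseteq M$ and $\delta>0$, and let $\eps>0$. Choose a finite partition $\cP$, with indicators in $M$, on whose atoms each $g\in\Upsilon$ varies by at most $\eps$. Take $W$ from Lemma~\ref{L-typical}, and let $B\subseteq M$ be spanned by $1$ and the indicators of the atoms of $\cP^F$ in $W$. Let $\varphi$ be the $\mu$-preserving conditional expectation onto $B$ and $\psi$ the inclusion. Since $\varphi$ gives the best $L^2$ approximation in $B$,
\[ \|\psi\varphi(g^s)-g^s\|_\mu^2\le\eps^2+\eps\|g\|^2\qquad(g\in\Upsilon,\ s\in F). \]
This is less than $\delta^2$ for all small $\eps$, while $\rank B\le e^{\eps|F|}+1$. Hence $\hcpa_\mu(\beta)=0$.

We have shown that (1) is equivalent to each of (3)--(9). Now let $f\in C(X)$.

(1)$\Leftrightarrow$(10). A function that comes from a factor of zero entropy lies in $\fP$. Conversely, let $f\in\fP$, and let $C(Y)$ be the unital $C^*$-subalgebra of $C(X)$ generated by the orbit of $f$. Its elements lie in $\fP$, and it is dense in $L^2(Y,\pi_*\mu)$. Thus every Borel subset of $Y$ pulls back to a Pinsker set, and $h_{\pi_*\mu}(Y)=0$.

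(1)$\Rightarrow$(11). Take $C$, $C'$, and $\delta$ from Proposition~\ref{P-indep}. Suppose that the compact set $f^{-1}(C)\times f^{-1}(C')$ contains no $\mu$-IE-pair. Then it is covered by finitely many products $A_i\times B_i$, $i=1,\dots,m$, of disjoint open sets with $\upind_\mu(A_i,B_i)=0$. Take the corresponding $d$. For sufficiently invariant $F$ and each $i$, there is a Borel set of measure at least $1-\delta/m$ relative to which the pairs $(s^{-1}A_i,s^{-1}B_i)$, $s\in F$, have no independence set of size at least $d|F|$. Letting every $D_s$ be the intersection of these $m$ sets contradicts Proposition~\ref{P-indep}.

(11)$\Rightarrow$(1). Suppose that $f\in\fP$ and $f(x_1)\ne f(x_2)$. Let $A$ be the preimage under $f$ of a small disc centred at $f(x_1)$, so that $A\times A^{\rm c}$ is a neighbourhood of $(x_1,x_2)$. The partition $\{A,A^{\rm c}\}$ has zero entropy, and so $\upind_\mu(A,A^{\rm c})=0$ by Lemma~\ref{L-zero}(a). Hence $(x_1,x_2)$ is not a $\mu$-IE-pair.

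(1)$\Leftrightarrow$(2). For arbitrary $f\in\LX$, apply (1)$\Leftrightarrow$(11) to the system on $\Omega$. There $f$ is continuous, and the Pinsker algebra is unchanged because it depends only on the action on $(\LX,\mu)$.
\end{proof}

\begin{remark}
We have made explicit two conventions that the statement in \cite{KL} requires. First, $G$ must be infinite. For finite $G$ the function $f=1$ lies in $\fP$ and satisfies (3) with $d=1/|G|$.

Second, the orbit of $f$ over a left F{\o}lner set has to be indexed as $f^s=\alpha_{s^{-1}}(f)$, to match the partitions $s^{-1}\cP$ and the sets $s^{-1}A$. The statement in \cite{KL} has $\alpha_s(f)$, although its proof works with the sets $s^{-1}A$. For abelian $G$ this makes no difference, but in general it does. Let $G=\Zb\wr\Zb$, let $S$ be the copy of $\Zb$ at the origin, give $\{\pm1\}^{G/S}$ the uniform product measure, and put $f(x)=x_S$. Then $f^s$ depends only on $Ss$, and only $o(|F|)$ such cosets meet $F$, so $f\in\fP$. Yet for every $F$ there is a $t$ with $tSt^{-1}\cap F^{-1}F=\{e\}$. The set $Ft$ is as invariant as $F$, and the functions $\alpha_s(f)$ for $s\in Ft$ are independent random signs. The proofs in Section~\ref{S-positive} apply to such families and would yield (3).
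\end{remark}

\section{Measure IE-tuples and measure entropy tuples}\label{S-tuples}

The partitions supplied by Lemma~\ref{L-cover} can also be averaged. This gives a converse to Lemma~\ref{L-zero}(a).

\begin{proposition}\label{P-admissible}
Let $\oA=(A_1,\dots,A_k)$ be a tuple of pairwise disjoint Borel sets with $k\ge2$. If $\lwind_\mu(\oA)=0$, then some $\oA$-admissible partition has zero entropy.
\end{proposition}

\begin{proof}
Let $0<\eps<1$ and take $d$ from Lemma~\ref{L-cover}. By hypothesis there are a finite $K\subseteq G$ with $|K|\ge1/\eps$ and a Borel set $D$ with $\mu(D)\ge1-\eps$ such that the tuples $(D\cap t^{-1}A_j)_{j=1}^k$, $t\in K$, have no independence set of size at least $d|K|$. Let $\cR$ be the partition given by the lemma. For each $t\in K$, assign to every atom an index $j$ such that the atom misses $D\cap t^{-1}A_j$, and let $p_{t,j}$ be the indicator of the union of the atoms assigned $j$. Put
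\[ u_j=\frac1{|K|}\sum_{t\in K}\alpha_t(p_{t,j}). \]
Then $u_j\ge0$, $\sum_ju_j=1$, and $\int_{A_j}u_j\,d\mu\le\mu(D^{\rm c})\le\eps$. As the $p_{t,j}$ lie in an algebra of rank at most $e^{\eps|K|}$, Lemmas~\ref{L-average} and \ref{L-moment} give $r(u_j)\le2\sqrt{2\eps}$.

Let $\eps\to0$ along a sequence for which each $u_j$ converges weakly in $L^2$, say to $v_j$. Then $v_j\ge0$, $\sum_jv_j=1$, and $v_j=0$ almost everywhere on $A_j$. By Mazur's theorem and the convexity of $r$, there are functions $g\in\LX$ with $\|g-v_j\|_\mu$ and $r(g)$ both arbitrarily small. If $v_j$ were not in $\fP$, then Proposition~\ref{P-l1} and \eqref{E-LR} would give $r(g)\ge d'/\lambda$ for all $g$ near $v_j$, for some $d',\lambda>0$. Hence $v_j\in\fP$.

The Pinsker sets $P_j=\{v_j>0\}\setminus A_j$ cover the complement of a Borel null set $N$. The Pinsker sets $(P_j\cup N)\setminus A_j$ therefore cover $X$, and the partition that they generate is $\oA$-admissible.
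\end{proof}

A nondiagonal tuple in $X^k$ is a \emph{$\mu$-entropy tuple} \cite{BHMMR,HY} if, for all pairwise disjoint Borel neighbourhoods $U_1,\dots,U_l$ of its distinct entries, every $(U_1,\dots,U_l)$-admissible partition has positive entropy.

\begin{theorem}\label{T-tuples}
The $\mu$-entropy tuples are precisely the nondiagonal $\mu$-IE-tuples.
\end{theorem}

\begin{proof}
Repeating a set in a tuple does not change the independence sets, and shrinking the sets cannot create new ones. So a nondiagonal tuple is a $\mu$-IE-tuple exactly when $\upind_\mu(U_1,\dots,U_l)>0$ for all $U_1,\dots,U_l$ as above. By Lemma~\ref{L-zero}(a) and Proposition~\ref{P-admissible}, this inequality holds exactly when every $(U_1,\dots,U_l)$-admissible partition has positive entropy.
\end{proof}

\end{document}
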